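# A short proof of noise sensitivity on the infinite dihedral group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benjamini and Brieussel proved that the lazy simple random walk on the infinite dihedral group is $\ell^1$-noise sensitive and that the simple random walk is not. We give a short proof with explicit bounds. It uses no coupling, no Fourier analysis and no limit theorem. The key is the identity $(1-s)^2=2(1-s)$ for an involution $s$. The same argument classifies the finitely supported noise sensitive walks on virtually nilpotent groups, and leads to a noise sensitive walk on a group of exponential growth.

## 1. Introduction

Let $\mu$ be a probability measure on a group $G$ whose support $S$ is finite and generates $G$ as a semigroup. Let $X_n=s_1\cdots s_n$, where the $s_i$ are independent with law $\mu$. Obtain $Y_n=r_1\cdots r_n$ by resampling each step independently with probability $\rho\in(0,1)$.

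Let $\Delta_n$ be the $\ell^1$-distance between the law of $(X_n,Y_n)$ and the law of two independent copies of $X_n$. The walk is **noise sensitive** (in $\ell^1$) if $\Delta_n\to0$ for every $\rho$.

We reprove the main theorem of Benjamini and Brieussel [BB, Theorem 1.4], in the following quantitative form. Logarithms are natural.

**Theorem 1.** *Let $G=D_\infty=\langle a,b\mid a^2=b^2=1\rangle$ and $n\ge1$.*

*(a) If $\mu$ is uniform on $\{1,a,b\}$, then*
$$\Delta_n\le \frac{72\,\log^2(2n+1)}{\rho\, n}.$$
*So the lazy simple random walk is noise sensitive.*

*(b) If $\mu$ is uniform on $\{a,b\}$, then $\Delta_n\ge(1-\rho)^2/6$. So the simple random walk is not noise sensitive.*

### Previous proofs

The difficulty lies in (a), for which we know of three earlier proofs of convergence.

- Benjamini and Brieussel [BB, §6] cut the walk into blocks and sort them by length and displacement. They then couple a sequence of rescaled simple random walks, with a last stage to correct parity. They obtain no rate.
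- Tanaka [T] treats affine Weyl groups, with $\mu$ supported on the standard generators and the identity. His rate is $(\log n)^{O(1)}/\sqrt n$. He proves a local central limit theorem by perturbing transfer operators, and computes its covariance using harmonic $1$-forms.
- Brieussel and Tanaka [BT] extend that method to aperiodic walks with finite second moment on virtually abelian groups. Such a walk is noise sensitive exactly when the group has no nonzero homomorphism to $\mathbb Z$.

### What is new

Our proof of (a), in Section 2, needs nothing beyond Pinsker's inequality. It uses only two facts about $D_\infty$: the generators are involutions, and the ball of radius $n$ has $2n+1$ elements. It also improves the rate from $n^{-1/2}$ to $n^{-1}$, up to logarithms.

The new observation is that the effect of changing one step factors as a product of two small quantities. One comes from the earlier steps and one from the later steps.

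The other ideas are known. Conditioning on the steps that are kept is standard in noise sensitivity, and the use of a sum of squared influences goes back to Benjamini, Kalai and Schramm [BKS]. Bounding the distance from a measure to its translate by an entropy increment is an idea of [EK] and [BDKY], also used in [O]. We prove the versions we need.

Section 3 proves (b). It also reproves the other theorem on $\ell^1$-noise sensitivity announced in [BB], without the central limit theorem or the Poisson boundary.

**Theorem 2** ([BB, Theorem 1.1]). *The walk is not noise sensitive if $G$ has a nonzero homomorphism to $\mathbb Z$, or if there is a nonconstant bounded $\mu$-harmonic function on $G$.*

Section 4 is not needed for Theorems 1 and 2. It draws two further consequences from the method.

Let $d=\gcd\{j\ge1:1\in S^j\}$ be the period of the walk. Length in the alphabet $S$ is well defined modulo $d$, which gives a homomorphism $G\to\mathbb Z/d\mathbb Z$. Its kernel $G_0$ is generated by $S^d$ as a semigroup. Write $H$ for Shannon entropy.

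**Theorem 3.** *If $G_0$ has a nonzero homomorphism to $\mathbb Z$, the walk is not noise sensitive. Otherwise there are $C$ and $\ell$, depending only on $(G,\mu)$, such that for all $n\ge 1$,*
$$\Delta_n\le \frac{C\,H(X_n)^2}{\rho^{\ell}\,n}.$$
*In particular, a walk on a virtually nilpotent group is noise sensitive if and only if $G_0$ has no nonzero homomorphism to $\mathbb Z$.*

**Theorem 4.** *For every nontrivial finite group $F$, the wreath product $F\wr D_\infty$ carries a noise sensitive walk.*

These answer two questions in [BB, §8], the first for finitely supported measures. To our knowledge, neither was previously settled. We do not treat the infinitely supported measures allowed in [BT], or the separate notion of entropy noise sensitivity in [BB, Theorems 1.2 and 1.3].

## 2. Proof of Theorem 1(a)

We work in the real group algebra. Products are convolutions, a group element stands for its point mass, and $\|\cdot\|$ is the $\ell^1$-norm. Put $f^{\otimes2}(x,y)=f(x)f(y)$. Then
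$$\|fg\|\le\|f\|\,\|g\|,\qquad (fg)^{\otimes2}=f^{\otimes2}g^{\otimes2},\qquad \|f^{\otimes2}\|=\|f\|^2 .$$
By definition $\Delta_n=\|\pi^n-\nu^n\|$, where
$$\nu=\mu^{\otimes2},\qquad \pi=\rho\,\nu+(1-\rho)\sum_{s\in S}\mu(s)\,s^{\otimes2}.$$

### Step 1. Change one step at a time

This step is valid on every group. Let $M_1,M_2,\dots$ be independent random probability measures. Each equals $\mu$ with probability $\rho$, and otherwise is the point mass at a sample from $\mu$. Put $P_0=1$ and $P_k=M_1\cdots M_k$.

Since $\mathbb E M_i^{\otimes2}=\pi$, independence gives $\pi^k=\mathbb E P_k^{\otimes2}$. We also have the identities
$$\pi^n-\nu^n=\sum_{k+m=n-1}\pi^k(\pi-\nu)\nu^m,\qquad \pi-\nu=\frac{1-\rho}{2}\sum_{s,t\in S}\mu(s)\mu(t)\,(s-t)^{\otimes2}.$$
Substituting and taking norms gives
$$\Delta_n\le\frac12\sum_{k+m=n-1}\mathbb E\,\max_{s,t\in S}\big\|P_k(s-t)\mu^m\big\|^2. \tag{1}$$

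### Step 2. Factor each term

For a probability measure $p$, put
$$R(p)=\max_{s\in S}\|p-ps\|,\qquad L(p)=\max_{s\in S}\|p-sp\|.$$
Every $s\in S=\{1,a,b\}$ satisfies $s^2=1$. Hence, for probability measures $p$ and $q$,
$$p(1-s)q=\tfrac12\,(p-ps)(q-sq).$$
Writing $s-t=(1-t)-(1-s)$, we get
$$\|p(s-t)q\|\le R(p)\,L(q)\qquad(s,t\in S). \tag{2}$$

Put $\alpha_k=\mathbb E\,R(P_k)^2$ and $\beta_m=L(\mu^m)^2$. Both sequences are nonincreasing. Indeed, $R(qp)\le R(p)$ and $L(pq)\le L(p)$, and $M_2\cdots M_{k+1}$ has the same law as $P_k$. So (1) and (2) give
$$\Delta_n\le\frac12\sum_{k<n}\alpha_k\,\beta_{n-1-k}\le\frac1{2n}\Big(\sum_{k<n}\alpha_k\Big)\Big(\sum_{m<n}\beta_m\Big). \tag{3}$$
The last step is Chebyshev's sum inequality, obtained by expanding $\sum_{i,j<n}(\alpha_i-\alpha_j)(\beta_{n-1-i}-\beta_{n-1-j})\le0$.

### Step 3. Bound the two sums by entropy

Let $H(p)=-\sum_xp(x)\log p(x)$. Pinsker's inequality [CT, Lemma 11.6.1] states that probability measures $p,q$ satisfy
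$$D(p\,|\,q):=\sum_xp(x)\log\frac{p(x)}{q(x)}\ge\frac12\|p-q\|^2 .$$
Translation preserves entropy. So for $s\in\{a,b\}$,
$$
\begin{aligned}
H(p\mu)-H(p)&=\sum_{t\in S}\mu(t)\,D(pt\,|\,p\mu)\\
&\ge\frac16\big(\|p-p\mu\|^2+\|ps-p\mu\|^2\big)\ \ge\ \frac1{12}\|p-ps\|^2 .
\end{aligned}\tag{4}
$$
Given $P_k$, the measure $P_{k+1}$ is $P_k\mu$ with probability $\rho$, and otherwise is a translate of $P_k$. Therefore
$$\mathbb EH(P_{k+1})-\mathbb EH(P_k)\ge\rho\,\alpha_k/12 .$$
Sum over $k<n$. Since $P_n$ is supported on at most $2n+1$ points,
$$\sum_{k<n}\alpha_k\le\frac{12}{\rho}\log(2n+1).$$
The same argument with $\rho=1$, and with left and right exchanged, gives $\sum_{m<n}\beta_m\le12\log(2n+1)$. Inserting both bounds in (3) proves Theorem 1(a). ∎

## 3. Proofs of Theorem 1(b) and Theorem 2

**Lemma 5.** *Suppose that for some $f:G\to\mathbb R$ and $j\ge1$,*
$$f(X_n)=U_1+\dots+U_j,\qquad f(Y_n)=V_1+\dots+V_j.$$
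*Suppose the pairs $(U_i,V_i)$ are independent and centred, with $|U_i|\le B$ and $\mathbb E\,U_iV_i=c>0$. Then $\Delta_n\ge c^2/(6B^4)$.*

*Proof.* The function $\Phi=f^{\otimes2}$ has mean $cj$ under $\pi^n$ and mean $0$ under $\nu^n$. Under either measure its second moment is at most $\mathbb Ef(X_n)^4\le3j^2B^4$. By Cauchy–Schwarz,
$$c^2j^2=\Big(\sum\Phi\cdot(\pi^n-\nu^n)\Big)^2\le\Delta_n\sum\Phi^2\cdot(\pi^n+\nu^n)\le6j^2B^4\Delta_n,$$
where $\Phi^2$ and the products marked by a dot are pointwise. ∎

**Proof of Theorem 1(b).** Identify the Cayley graph of $D_\infty$ with $\mathbb Z$ by $f((ab)^k)=2k$ and $f((ab)^ka)=2k+1$. Put $\xi(a)=1$ and $\xi(b)=-1$. Then
$$f(gs)=f(g)+(-1)^{f(g)}\xi(s)\qquad(s\in\{a,b\}).$$
Each step changes the parity of $f$, so
$$f(X_n)=\sum_{i=1}^n(-1)^{i-1}\xi(s_i),\qquad f(Y_n)=\sum_{i=1}^n(-1)^{i-1}\xi(r_i).$$
Apply Lemma 5 with $B=1$ and $c=1-\rho$. ∎

**Proof of Theorem 2.** A nonzero homomorphism $\varphi:G\to\mathbb Z$ takes both signs on $S$, because $S$ generates $G$ as a semigroup. So Lemma 5 applies to $f=\varphi-n\,\mathbb E\varphi(s_1)$, with $c=(1-\rho)\operatorname{Var}\varphi(s_1)>0$ and $B$ independent of $n$.

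Now let $h$ be bounded, nonconstant and harmonic, meaning $h(x)=\sum_s\mu(s)h(xs)$. Replacing $h$ by $h(g\,\cdot)-h(g)$ for a suitable $g$, we may assume that $h(1)=0$ and that $h$ is not identically zero on $S$.

Write $\langle p,h\rangle=\sum_xp(x)h(x)$. Since $\mathbb EM_k=\mu$, the sequence $\langle P_k,h\rangle$ is a martingale, with mean $\langle\mu^k,h\rangle=0$. Hence, for all $n\ge1$,
$$
\begin{aligned}
\|h\|_\infty^2\,\Delta_n&\ge\langle\pi^n-\nu^n,h^{\otimes2}\rangle=\mathbb E\langle P_n,h\rangle^2\\
&\ge\mathbb E\langle P_1,h\rangle^2=(1-\rho)\sum_s\mu(s)h(s)^2>0 .\qquad∎
\end{aligned}
$$

## 4. Other groups

In this section $C$ denotes constants depending only on $(G,\mu)$.

### Proof of Theorem 3

Suppose first that $\varphi:G_0\to\mathbb Z$ is a nonzero homomorphism. It takes both signs on $S^d$. Restricting to the event that none of the first $d$ steps is resampled gives
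$$\operatorname{Cov}\big(\varphi(X_d),\varphi(Y_d)\big)=\mathbb E\big(\langle P_d,\varphi\rangle-\mathbb E\varphi(X_d)\big)^2\ge(1-\rho)^d\operatorname{Var}\varphi(X_d)>0 .$$
For $n=jd$, cut the walk into $j$ blocks of length $d$. Lemma 5, with $f=\varphi-j\,\mathbb E\varphi(X_d)$ on $G_0$, shows that $\inf_j\Delta_{jd}>0$.

Now suppose there is no such homomorphism. The set $\{j\ge0:1\in S^j\}$ is closed under addition, so it contains all large multiples of $d$. Choose $\ell$ such that it contains both $\ell$ and $\ell-d$. If $1\in S$, take $\ell=1$.

Then $S^d\cup\{1\}\subset S^\ell\subset G_0$. Define $R,L,\alpha_k,\beta_m$ as in Section 2, with the maxima now taken over $S^\ell$. Every $g\in G_0$ is a product of some number $N$ of elements of $S^\ell$, and the triangle inequality gives
$$\|p(1-g)\|\le N\,R(p),\qquad\|(1-g)q\|\le N\,L(q). \tag{5}$$

*The factorisation.* We use the classical description of the abelianisation by the augmentation ideal. Let $J$ be the linear span of the products $(1-g)(1-h)$ with $g,h\in G_0$. The identity
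$$1-gh=(1-g)+(1-h)-(1-g)(1-h)$$
shows that $g\mapsto1-g$ is a homomorphism from $G_0$ to the vector space $\mathbb R[G_0]/J$. Its image is finitely generated, abelian and torsion-free, so it is zero by hypothesis. Thus $1-g\in J$ for all $g\in G_0$.

For $s,t\in S$ we have $ts^{-1}\in G_0$. So $s-t=(1-ts^{-1})s$ is a finite linear combination of terms
$$(1-g)(1-h)s=(1-g)\,s\,(1-s^{-1}hs),\qquad g,h\in G_0 .$$
As $G_0$ is normal, (5) gives $\|p(s-t)q\|\le C\,R(p)L(q)$. This replaces (2), so (3) holds up to a constant factor.

*The entropy bound.* The computation (4), applied to $\mu^\ell$, gives
$$R(p)^2\le C\big(H(p\mu^\ell)-H(p)\big).$$
Put $h_k=\mathbb EH(P_k)$. By concavity, convolution with a probability measure never lowers entropy, and $h_k\le H(\mu^k)$. Given $P_k$, we have $P_{k+\ell}=P_k\mu^\ell$ with probability at least $\rho^\ell$. Hence $\rho^\ell\alpha_k\le C(h_{k+\ell}-h_k)$. By telescoping and subadditivity of entropy,
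$$\sum_{k<n}(h_{k+\ell}-h_k)\le\ell\,h_{n+\ell-1}\le\ell\,H(\mu^{\ell n})\le\ell^2H(\mu^n).$$
Inserting this in (3), we obtain
$$\Delta_n\le\frac{C\,H(\mu^n)}{\rho^\ell\,n}\sum_{m<n}L(\mu^m)^2. \tag{6}$$
The same entropy bound with $\rho=1$, and with left and right exchanged, shows that the last sum is at most $C\,H(\mu^n)$. This proves the stated inequality.

Finally, finitely generated virtually nilpotent groups have polynomial growth [W]. For them $H(\mu^n)\le\log|S^n|=O(\log n)$, so $\Delta_n\to0$. ∎

### Proof of Theorem 4

Let $\lambda$ be uniform on $\{1,a,b\}$, let $u$ be uniform on the copy of $F$ at the identity of $D_\infty$, and put $\mu=u\lambda u$. Then $\mu(1)>0$, and $F\wr D_\infty$ is generated by elements of finite order. So (6) holds with $\ell=1$.

For $s\in D_\infty$ and $m\ge1$, the measure $s\mu^m$ is sampled as follows. Run the $\lambda$-walk from $s$ for $m$ steps and record its endpoint. Put independent uniform lamps on its range, and trivial lamps elsewhere.

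Under the identification in Section 3, the $\lambda$-walk is the walk on $\mathbb Z$ with steps uniform on $\{-1,0,1\}$. We use three standard facts about this walk.

1. Its range after $n$ steps has expected size $O(\sqrt n)$.
2. Started at $1$, it hits $r\ge1$ before $0$ with probability $1/r$.
3. It avoids a given point at distance $r$ for $t$ steps with probability $O(r/\sqrt t)$.

The range and endpoint together take $O(n^3)$ values. So fact 1 gives $H(\mu^n)=O(\sqrt n)$.

For $m\ge1$, the measure $\mu^m$ is invariant under left multiplication by $F$. By the symmetry between $a$ and $b$, it follows that $L(\mu^m)=\|\mu^m-a\mu^m\|$. We bound this by a reflection coupling. Estimates of this kind are known for $F\wr\mathbb Z$; see [G].

Let $Z$ be the walk on $\mathbb Z$ started at $1$. Let $\tau$ be the first time $t\ge1$ with $Z_{t-1}=1$ and $Z_t\in\{0,1\}$. Put $Z'_t=1-Z_t$ for $t<\tau$, and $Z'_t=Z_t$ for $t\ge\tau$. From $(1,0)$, the pair $(Z,Z')$ moves uniformly to $(2,-1)$, $(1,1)$ or $(0,0)$. So $Z'$ is a walk with the same step law, started at $0$.

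Let $K=\max_{t<\tau}Z_t$. Since $\tau$ is at most the time at which $Z$ first hits $0$, facts 2 and 3 give
$$\mathbb P(K\ge r)\le1/r,\qquad\mathbb P(\tau>m/2)=O(m^{-1/2}).$$
Both walks stay in $[-K,K]$ until time $\tau$. If $\tau\le m/2$ and $Z$ visits both $K$ and $-K$ between times $\tau$ and $m$, then the walks have the same range and endpoint at time $m$. In that case we give them the same lamps.

On the event $\tau\le m/2$ we have $K\le m$. So the strong Markov property and fact 3 give, for $m\ge2$,
$$L(\mu^m)\le\frac{C\,\big(1+\mathbb E\min(K,m)\big)}{\sqrt m}\le\frac{C\log m}{\sqrt m}.$$
Now (6) yields $\Delta_n\le C\log^3n/(\rho\sqrt n)$ for $n\ge2$, which tends to $0$. ∎
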